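\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp Energy Thresholds for Finite--time Blow Up in Long--wave Unstable Thin Film Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative, energy--dissipating weak solutions of
$h_t=-a_0(h^nh_{xxx})_x-a_1(h^mh_x)_x$ with $a_0,a_1>0$. Suppose that $m>n+2$ with $n>0$ arbitrary, or that $m=n+2$ with $0<n\le17/4$. On the line, every solution with negative energy blows up within an explicit time, with no condition on its support or moments. For $m>n+2$ this extends to a sharp dichotomy below the energy of the steady droplet. With periodic boundary conditions, blow--up occurs for all nonconstant data whose energy is at most that of the flat film of the same mass. The proofs replace the second moment argument by a superlinear lower bound for the dissipation.
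\end{abstract}

\textbf{keywords:} thin film equations, long--wave instability, finite--time blow--up, energy dissipation, sharp thresholds

\section{Introduction}

For many parabolic gradient flows, negative energy forces a singularity. The model case is the semilinear heat equation, where negative energy drives the growth of the $L^2$ norm \cite{Lev}. When mass is conserved, one usually follows a second moment instead. This works well on the whole space if the mobility is linear, but it is poorly suited to nonlinear mobilities and to periodic domains.

Both difficulties arise for the long--wave unstable thin film equation
\begin{equation}\label{eq}
h_t=-a_0(h^nh_{xxx})_x-a_1(h^mh_x)_x,\qquad h\ge0 .
\end{equation}
Here $h$ is the height of a viscous film, and the exponent $n>0$ records the condition at the substrate: $n=1$ for Hele--Shaw flow, $n=2$ for Navier slip, and $n=3$ for no slip. By rescaling $x$ and $t$ we take $a_0=a_1=1$. A flat film of height $\bar h$ is then linearly unstable to wave numbers $\xi$ with $0<\xi^2<\bar h^{m-n}$.

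Hocherman and Rosenau \cite{HR} asked when this instability ends in blow--up. Bertozzi and Pugh \cite{BP1} identified $m=n+2$ as the critical balance for nonnegative solutions. They proved boundedness below it and conjectured that finite--time blow--up is possible for $m\ge n+2$. In \cite{BP2} they proved this on the line for $n=1$: compactly supported data of negative energy give rise to a solution that blows up. Their proof makes rigorous an observation of Bernoff, that for $n=1$ the derivative of $\int x^2h\,dx$ is at most six times the energy.

Chugunova, Pugh and Taranets \cite{CPT} considered $\int x^2h^{2-n}\,dx$ instead. Their main theorem gives a blowing--up solution on the line for compactly supported data of negative energy when
\begin{equation}\label{old}
0<n<2,\qquad m\ge\max\{n+2,\,4-n\},\qquad\text{and}\quad m<6-n\ \text{ if }n\le\tfrac12 .
\end{equation}
They name $0<n<3$, $m\ge n+2$ as the range they would like to reach. See also \cite{CT}, where mass concentration is studied.

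For $m=n+2$ a critical mass was identified in \cite{WBB}. Slep\v cev and Pugh \cite{SP} showed that self--similar blow--up solutions with zero contact angle exist for $0<n<3/2$ and do not exist for $n\ge3/2$. For $n=1$, $m>3$ and data with finite second moment, Bian \cite{Bian1} recently found the sharp threshold below the energy of the steady droplet; \cite{Bian2} treats higher dimensions. For the periodic problem, blow--up was observed numerically in \cite{BP1,LP2}, and \cite{LP2} notes the lack of a proof.

Finally, the abstract of \cite{EPJ} announces a proof of the blow--up part of the conjecture for power laws. Only that abstract was available to us, and it states no hypotheses or thresholds. We therefore claim no priority for the bare existence of a blowing--up solution.

\subsection*{Outline of results}

Our blow--up theorems hold under the assumption
\begin{equation}\label{H}
m>n+2\ \text{ and }\ n>0,\qquad\text{or}\qquad m=n+2\ \text{ and }\ 0<n\le\tfrac{17}{4}. \tag{H}
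\end{equation}
This contains (\ref{old}), the whole range proposed in \cite{CPT}, and the no--slip case $n=3$. The theorems apply to \emph{every} weak solution that satisfies the energy inequality. Hence nonuniqueness offers no escape from blow--up, a possibility left open in \cite{BP2,CPT}.

Theorem \ref{T:line} treats negative energy on the line and bounds the lifespan. Theorem \ref{T:well} extends the dichotomy of \cite{Bian1} from $n=1$ to all $n>0$ and removes the moment condition. Theorem \ref{T:per} gives the exact energy threshold for the periodic problem. It implies that a linearly unstable flat film has arbitrarily small smooth perturbations that blow up.

The main new step is an inequality $\D\ge c|\E|^\gamma$, with $\gamma>1$, between the dissipation and the negative energy of a single profile (Section \ref{S:diss}). It drives the energy to $-\infty$ in finite time. Winkler \cite{Win} used a strategy of this kind for radial solutions of the Keller--Segel system. We obtain the inequality by localizing \emph{in height} the Pohozaev identity behind the second moment argument. The set $\{h>\ell\}$ has length at most $\ell^{-1}\int h$, so mass takes the place of a moment.

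Theorems \ref{T:ex} and \ref{T:fsp} supply the solutions. Their proofs adapt established methods \cite{BF,BBD,BP0,Bernis,HS,BP1,CPT}, and are included because we need them for the full range of exponents and data.

One case is not settled. For $m=n+2$ and $n>17/4$ the inequality is false, and we prove only that negative energy solutions on the line are unbounded (Section \ref{S:limit}).

\section{Generalized weak solution}

Throughout, $n>0$, $m\ge n+2$, and $\Omega$ is either $\R$ or the circle $\T_L=\R/L\mathbb Z$. Put
\[
p=m-n+1\ge3,\qquad \gamma=1+\frac{m+2}{p},\qquad F(z)=\frac{z^{p+1}}{p(p+1)} .
\]
Let $\X$ be the set of nonnegative $u\in H^1(\Omega)\cap L^1(\Omega)$ with $u\not\equiv0$. For $u\in\X$ define
\[
M(u)=\int_\Omega u\,dx,\qquad N(u)=\int_\Omega F(u)\,dx,\qquad \E(u)=\tfrac12\|u_x\|_2^2-N(u).
\]
If $u\in H^3_{loc}(\{u>0\})$, define
\[
P=u_{xx}+F'(u),\qquad \D(u)=\int_{\{u>0\}}u^nP_x^2\,dx ,
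\]
and otherwise set $\D(u)=\infty$. Equation (\ref{eq}) reads $h_t+(h^nP_x)_x=0$. We shall use the bounds
\begin{equation}\label{sup}
\|u\|_\infty\le\frac{M}{|\Omega|}+2\bigl(M\|u_x\|_2^2\bigr)^{1/3},\qquad N\le M\|u\|_\infty^p ,
\end{equation}
where $M/|\R|=0$. The first follows by integrating $(u^{3/2})_x$.

\begin{definition}[generalized weak solution]\label{def}
Let $h_0\in\X$. A continuous function $h\ge0$ on $\Omega\times[0,T)$ with $h(0)=h_0$ is a generalized weak solution if the following hold.
\begin{enumerate}
\item For every $t<T$ we have $h(t)\in\X$, $M(h(t))=M(h_0)$, and $\sup_{s\le t}\|h_x(s)\|_2<\infty$.
\item We have $h_{xxx}\in L^2_{loc}(\mathcal P)$, where $\mathcal P=\{h>0,\ t>0\}$, and
\begin{equation}\label{EI}
\E(h(t))+\int_0^t\D(h(s))\,ds\le\E(h_0)\qquad\text{for all }t<T .
\end{equation}
\item With $J=h^nP_x$ on $\mathcal P$ and $J=0$ elsewhere,
\begin{equation}\label{WF}
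\int_\Omega(h(t)-h_0)\phi\,dx=\int_0^t\!\!\int_\Omega J\phi_x\,dx\,ds\qquad\text{for all }\phi\in H^1(\Omega),\ t<T .
\end{equation}
\end{enumerate}
\end{definition}

We call such an $h$ simply a solution. The notion is essentially that of Bernis and Friedman \cite{BF} together with the energy inequality, as in \cite{CPT,Bian1}. No contact angle is prescribed. By (\ref{EI}), $J\in L^2(\Omega\times(0,t))$ for $t<T$. Joining solutions on consecutive time intervals gives a solution. A solution is \emph{maximal} if it has no extension to a longer interval, and we then denote its interval by $[0,T^*)$.

\section{Main results}

In all statements $h_0\in\X$ and $M=M(h_0)$.

\begin{theorem}[Existence]\label{T:ex}
There is a solution with initial data $h_0$, and every solution extends to a maximal one. If a maximal solution has $T^*<\infty$, then $N(h(t))\ge c\,(T^*-t)^{-3/(2m-n)}$ for some $c>0$ and all $t$ near $T^*$. In particular,
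\begin{equation}\label{BU}
\lim_{t\uparrow T^*}\|h(t)\|_\infty=\lim_{t\uparrow T^*}\|h_x(t)\|_2=\infty .
\end{equation}
\end{theorem}

\begin{theorem}[Regularity and Finite Speed of Propagation]\label{T:fsp}
Let $0<n<3$, and let $\max\{0,n-2\}<\alpha<1$ with $\alpha\ne n-1$. There is a maximal solution that is strong, in the sense that for all $T<T^*$
\[
h^{\frac{\alpha+2}{2}}\in L^2(0,T;H^2_{loc}(\Omega)),\qquad h^{\frac{\alpha+2}{4}}\in L^4(0,T;W^{1,4}_{loc}(\Omega)).
\]
If $\Omega=\R$ and $h_0$ has compact support, this solution has compact support in $\R\times[0,T]$ for all $T<T^*$.
\end{theorem}

\begin{theorem}[Finite Time Blow Up on the Line]\label{T:line}
Assume \eqref{H}, $\Omega=\R$ and $\E(h_0)<0$. Then every maximal solution blows up as in \eqref{BU}, at a time
\[
T^*\le C(n,m)\,M^2\left(\frac{M}{|\E(h_0)|}\right)^{\frac{m+2}{m-n+1}} .
\]
\end{theorem}

Theorems \ref{T:fsp} and \ref{T:line} together give compactly supported strong solutions that blow up for all $0<n<3$ and $m\ge n+2$.

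For the next theorem let $\Omega=\R$ and $p>3$. Let $B$ be the best constant in the inequality $N(u)\le B\|u_x\|_2^{2p/3}$ for $u\in\X$ of mass $M$. It is finite by (\ref{sup}), and was computed by Sz.-Nagy \cite{Nagy}. The function
\[
\varphi(y)=\tfrac12(y/B)^{3/p}-y,\qquad y\ge0,
\]
has a unique maximum point $N_*>0$, and its maximum is $\E_*=\frac{p-3}{3}N_*$. These numbers are the values of $N$ and $\E$ at the steady droplet of mass $M$ with zero contact angle \cite{Bian1}; our proof does not use this fact.

\begin{theorem}[Sharp Threshold on the Line]\label{T:well}
Let $n>0$, $m>n+2$, $\Omega=\R$ and $\E(h_0)<\E_*$. Then $N(h_0)\ne N_*$, and:
\begin{enumerate}
\item if $N(h_0)<N_*$, every maximal solution is global and bounded in $H^1(\R)$;
\item if $N(h_0)>N_*$, every maximal solution blows up in finite time.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite Time Blow Up of Periodic Solutions]\label{T:per}
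Assume \eqref{H} and $\Omega=\T_L$, and let $\bar h=M/L$. If $h_0$ is not constant and $\E(h_0)\le\E(\bar h)$, then every maximal solution blows up in finite time.
\end{theorem}

The flat film is itself a global solution. So $\E(\bar h)$ is exactly the least initial energy of a global solution of mass $M$, and only the flat film attains it.

\begin{corollary}\label{cor}
Assume \eqref{H} and $\bar h^{m-n}>(2\pi/L)^2$. For all sufficiently small $a\ne0$, every maximal solution on $\T_L$ with $h_0=\bar h+a\cos(2\pi x/L)$ blows up in finite time. If also $n\ge4$, the classical solution with these data blows up in finite time, and is smooth and positive until then.
\end{corollary}

\section{Proof of existence of generalized solutions}

\subsection{Regularized problem}

We work on circles $\T_{L_k}$, identified with $(-L_k/2,L_k/2)$. Here $L_k=L$ if $\Omega=\T_L$, and $L_k\to\infty$ if $\Omega=\R$. By cutting off (on the line), mollifying, and adding a small constant, choose smooth $h_{0k}>0$ on $\T_{L_k}$ such that the $H^1$ and $L^1$ norms of $h_{0k}-h_0$ on $(-L_k/2,L_k/2)$ tend to zero. Then choose $\eps_k>0$ with
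\begin{equation}\label{epsk}
\eps_k\int(1+h_{0k}^{-2})\,dx\to0 .
\end{equation}
Following \cite{BF}, let $h_k$ be the positive classical solution (Lemma \ref{L:par}) of
\begin{equation}\label{reg}
h_t+(f_k(h)P_x)_x=0,\qquad h(0)=h_{0k},\qquad f_k(z)=\frac{1}{z^{-n}+\eps_kz^{-4}} .
\end{equation}
Note that $f_k(z)\le z^n$ and $|f_k'(z)|\le Cf_k(z)/z$. We write $P_k=h_{k,xx}+F'(h_k)$.

\subsection{A priori estimates}

The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{L:ap}
There are $T_{loc},C>0$, depending only on $n,m,\Omega,M$ and an upper bound for $\|h_{0x}\|_2$, such that for large $k$ the solution $h_k$ exists on $[0,T_{loc}]$, conserves mass, and satisfies there
\begin{gather}
\|h_k(t)\|_\infty+\|h_{k,x}(t)\|_2+\int_0^t\!\!\int f_k(h_k)P_{k,x}^2\le C,\label{ap1}\\
\E(h_k(t))+\int_0^t\!\!\int f_k(h_k)P_{k,x}^2=\E(h_{0k}),\label{ap2}\\
|h_k(x,t)-h_k(y,s)|\le C\bigl(|x-y|^{1/2}+|t-s|^{1/8}\bigr).\label{ap3}
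\end{gather}
\end{lemma}

\subsection{Proof of Theorem \ref{T:ex}}

\textbf{Local existence.} Along a subsequence, $h_k\to h$ locally uniformly on $\Omega\times[0,T_{loc}]$. Also, $f_k(h_k)^{1/2}P_{k,x}$, extended by zero on the line, converges weakly in $L^2$ to some $w$.

On compact subsets of $\mathcal P$ the functions $f_k(h_k)$ converge uniformly to $h^n>0$. Hence $h_{k,xxx}$ is bounded in $L^2$ there, and $w=h^{n/2}P_x$ on $\mathcal P$. Since $f_k(h_k)\to h^n$ boundedly at every point, the fluxes converge weakly to $h^{n/2}w=J$. This gives (\ref{WF}), first for compactly supported $\phi$ and then by density.

On the line, let $\phi_R$ be the piecewise linear cutoff equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. By (\ref{WF}),
\begin{equation}\label{tight}
\Bigl|\int(h(t)-h_0)\phi_R\,dx\Bigr|\le(2t/R)^{1/2}\|J\|_{L^2}.
\end{equation}
Thus $h$ conserves mass, as it plainly does on the circle. By Scheff\'e's lemma $h_k(t)\to h(t)$ in $L^1$, so $N(h_k(t))\to N(h(t))$. Now (\ref{EI}) follows from (\ref{ap2}) by lower semicontinuity.

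\medskip\noindent
\textbf{Continuation.} Let $h$ be any solution on $[0,T)$ with $T<\infty$. Mollifying (\ref{WF}) in $x$ and passing to the limit shows that $N(h(t))$ is locally absolutely continuous, with
\begin{equation}\label{Ndot}
\frac{d}{dt}N(h)=\int h^{p-1}h_xJ\,dx\le\tfrac12\D(h)+\tfrac12\|h\|_\infty^{2m-n}\|h_x\|_2^2 .
\end{equation}
By (\ref{EI}),
\[
Z(t):=1+\E(h_0)+N(h(t))-\tfrac12\int_0^t\D(h)\,ds\ \ge\ 1+\tfrac12\|h_x(t)\|_2^2+\tfrac12\int_0^t\D(h)\,ds .
\]
So (\ref{Ndot}) and (\ref{sup}) give $Z'\le CZ^{1+\sigma}$, where $\sigma=(2m-n)/3$.

If $Z$ is unbounded, integrate $(Z^{-\sigma})'\ge-C$ from $t$ to times at which $Z\to\infty$. This gives $Z(t)\ge c(T-t)^{-1/\sigma}$. The stated bound on $N$ follows, and (\ref{sup}) gives (\ref{BU}).

If $Z$ is bounded, then $\|h_x\|_2$ is bounded and $J\in L^2(\Omega\times(0,T))$. The proof of (\ref{ap3}) uses only these two facts, so $h(t)$ has a uniform limit $h(T)$. It has mass $M$ by (\ref{tight}), and (\ref{EI}) and (\ref{WF}) persist at $t=T$ as above. Local existence with data $h(T)$ extends $h$.

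Finally, repeat the local construction. The time steps are bounded below while $\|h_x\|_2$ is bounded. So the process gives either a global solution or one with $\|h_x\|_2$ unbounded on a finite interval. Both are maximal. \qed

\section{Finite speed of propagation}

In this section $n$ and $\alpha$ are as in Theorem \ref{T:fsp}, and $h$ is the limit of the $h_k$. Constants depend only on $\alpha$ and the quantities listed in Lemma \ref{L:ap}.

\subsection{Local entropy estimate}

Put $\beta=\alpha+2-n$, so that $\beta>0$ and $\beta\ne1$, and put
\[
\omega_k=h_k^\alpha h_{k,xx}^2+h_k^{\alpha-2}h_{k,x}^4+h_k^{\alpha+2}.
\]
The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{L:ent}
For $0\le\zeta\in C_c^2(\Omega)$ and $t\le T_{loc}$,
\[
\frac{1}{\beta(\beta-1)}\int\zeta^4\bigl(h^\beta(t)-h_0^\beta\bigr)+c\limsup_{k\to\infty}\int_0^t\!\!\int\zeta^4\omega_k\le C\int_0^t\!\!\int(\zeta^4+\zeta_x^4+\zeta^2\zeta_{xx}^2)\,h^{\alpha+2}.
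\]
\end{lemma}

\subsection{Proof of Theorem \ref{T:fsp}}

The regularity on $[0,T_{loc}]$ follows from Lemma \ref{L:ent} by weak compactness. For the support, let $\Omega=\R$ and $I_r=(x_0-r,x_0+r)$, and suppose that $h_0=0$ on $I_1$. We find $\tau\in(0,\min\{1,T_{loc}\}]$, with the same dependence as the constants, such that $h=0$ on $I_{1/2}\times[0,\tau]$. Time--stepping with $\tau$ in place of $T_{loc}$ then proves the theorem.

Let $\kappa=\max\{\beta,1\}$ and $b=\alpha+2+3\kappa$. For $\frac12\le r\le1$ put
\[
V(r)=\sup_{t\le\tau}\Bigl(\int_{I_r}h^\kappa\Bigr)^{\beta/\kappa}+\limsup_{k\to\infty}\int_0^\tau\!\!\int_{I_r}\omega_k .
\]
Lemma \ref{L:ent} gives $V\le C$. The embedding $W^{1,1}\subset L^\infty$, applied to $h_k^{b/4}$, and H\"older's inequality give
\[
\|h_k\|_{L^\infty(I_r)}^b\le C\Bigl(\int_{I_r}h_k^\kappa\Bigr)^3\int_{I_r}\omega_k .
\]
Hence $\int_0^\tau\!\int_{I_r}h^{\kappa+b}\le CV(r)^{1+4\kappa/\beta}$. Interpolating with $\int_0^\tau\!\int_{I_r}h^\kappa\le\tau V(r)^{\kappa/\beta}$ yields
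\begin{equation}\label{interp}
\int_0^\tau\!\!\int_{I_r}h^s\le C\tau^{1-\theta}V(r)^{(s-n\theta)/\beta}\qquad\text{for }s=\kappa+\theta b,\quad0\le\theta<1 .
\end{equation}

Let $\frac12\le r-\delta<r\le1$. Apply Lemma \ref{L:ent} with a cutoff $\zeta$ equal to $1$ on $I_{r-\delta}$ and supported in $I_{r-\delta/2}$. By (\ref{interp}) with $s=\alpha+2=\beta+n$, its right side is at most
\[
C\delta^{-4}\tau^{1-\theta_1}V(r)^{1+n(1-\theta_1)/\beta}\qquad\text{for some }\theta_1<1 .
\]
If $\beta>1$, this bounds $V(r-\delta)$.

If $\beta<1$, the entropy term has the opposite sign, and we must add $C\sup_{t\le\tau}(\int_{I_{r-\delta/2}}h)^\beta$ to the bound. Take a cutoff $\phi$ equal to $1$ on $I_{r-\delta/2}$ and supported in $I_r$. Then
\begin{align*}
\frac{d}{dt}\int\phi h_k&=-\int\bigl(\phi_{xx}f_k+\phi_xf_k'h_{k,x}\bigr)h_{k,xx}+\int\phi_xf_kh_k^{p-1}h_{k,x}\\
&\le C\delta^{-2}\int_{I_r}\omega_k^{3/4}h_k^{s/4},\qquad s=4n-2-3\alpha=\alpha+6-4\beta .
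\end{align*}
Here $\kappa=1$ and $1<s<1+b$. By H\"older's inequality and (\ref{interp}), the added term is at most
\[
C\delta^{-2\beta}\tau^{\beta(1-\theta_2)/4}V(r)^{1+n(1-\theta_2)/4}\qquad\text{for some }\theta_2<1 .
\]

In both cases $V(r-\delta)\le C\delta^{-4}\tau^\eta V(r)^{1+\eta}$ for some $\eta>0$. So $V_j=V(\frac12+2^{-j-1})$ satisfies $V_{j+1}\le C16^j\tau^\eta V_j^{1+\eta}$. For small $\tau$, induction gives $V_j\le16^{-j/\eta}V_0$. Hence $V(\frac12)=0$. \qed

\section{Lower bounds for the dissipation}\label{S:diss}

Time plays no role in this section. Let $u\in\X$ with $\D(u)<\infty$, and write $M,N,\E,\D$ for the values at $u$. On $\{u>0\}$ the function $u$ is $C^2$. There we define
\begin{equation}\label{eQ}
e=\tfrac12u_x^2+F(u),\qquad Q=uP-e,\qquad\text{so that}\qquad e_x=Pu_x,\quad Q_x=uP_x .
\end{equation}
We also put
\[
K=pN-\tfrac32\|u_x\|_2^2=(p-3)N-3\E .
\]
Unless stated otherwise, constants depend only on $n$ and $m$.

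\subsection{The supercritical regime}

\begin{lemma}\label{L:cap}
Let $n>0$, $p\ge3$ and $\delta>0$. There is $c=c(n,m,\delta)>0$ such that $K\ge\delta N$ implies
\[
\D\ge\frac cM\Bigl(\frac NM\Bigr)^\gamma\qquad\text{or}\qquad\inf_\Omega u\ge c\Bigl(\frac NM\Bigr)^{1/p}.
\]
On the line the first alternative always holds.
\end{lemma}

\begin{proof}
Let $\ell>0$ with $\ell\ge\inf u$. The set $U=\{u>\ell\}$ is a union of disjoint intervals of total length at most $M/\ell$, and $u=\ell$ at their endpoints. The function
\[
S=(u-\ell)P-e+F(\ell)
\]
satisfies $S_x=(u-\ell)P_x$, and $S=-u_x^2/2\le0$ at each endpoint. Hence $S\le\int_Uu|P_x|$ throughout $U$.

Integrating $(u-\ell)u_{xx}$ by parts on each interval, and using $uF'-F=pF$, gives
\[
\int_US\,dx=\int_U\Bigl(pF(u)-\tfrac32u_x^2-\ell F'(u)+F(\ell)\Bigr)dx .
\]
Outside $U$ we have $pF(u)\le\ell F'(u)$. Therefore
\[
K\le\ell\int_\Omega F'(u)\,dx+\frac M\ell\int_Uu|P_x|\,dx .
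\]
H\"older's inequality gives $\int F'(u)\le C_0M^{1/p}N^{1-1/p}$. On $U$ we have $u^{2-n}\le\ell^{-m}u^{p+1}$, so the Cauchy--Schwarz inequality gives $\int_Uu|P_x|\le C(\ell^{-m}N\D)^{1/2}$. Thus
\begin{equation}\label{cap}
K\le C_0\,\ell M^{1/p}N^{1-1/p}+CM\ell^{-1-m/2}(N\D)^{1/2}.
\end{equation}

Choose $\ell=\frac{\delta}{2C_0}(N/M)^{1/p}$. If $\ell<\inf u$, the second alternative holds. Otherwise (\ref{cap}) applies, and its first term on the right is $\delta N/2$. It follows that $\D\ge cNM^{-2}\ell^{m+2}$, which is the first alternative.
\end{proof}

\subsection{The critical regime}

Now let $p=3$, so that $F(u)=u^4/12$ and $\gamma=(n+7)/3$. Here $K=-3\E$ may be much smaller than $N$, and a finer argument is needed. The scaling $u\mapsto\lambda u(\lambda x)$ preserves $M$. It multiplies $P$, $Q$, $\E$, $\D$ by $\lambda^3$, $\lambda^4$, $\lambda^3$, $\lambda^{n+7}$ respectively.

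A steady state with $Q>0$ is positive and periodic, so on the line it has infinite mass. The next lemma quantifies this observation.

\begin{lemma}\label{L:point}
Let $p=3$ and $0<n\le17/4$. Suppose that $u(x_0)>0$ and $q:=Q(x_0)>0$. Then $P(x_0)=H^3$ for some $H>0$, and either
\begin{equation}\label{alt1}
(q/H)^\gamma\le C(1+M)\D ,
\end{equation}
or $\Omega$ is a circle and the inequalities
\begin{equation}\label{alt2}
u>0,\qquad q/2<Q<2q,\qquad H^3/2<P<2H^3
\end{equation}
hold at every point.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{uP}
uP=Q+\tfrac12u_x^2+\tfrac1{12}u^4 ,
\end{equation}
so $P(x_0)>0$. Both alternatives are invariant under scaling, so we assume $H=1$. On a circle, regard $u$ as a periodic function on $\R$.

Let $A=[x_0,x_1)$ be the maximal interval of this form on which (\ref{alt2}) holds. If $A$ contains a full period, we are done. Otherwise $\int_Au\le M$. By (\ref{uP}),
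\[
q/4<u<3\quad\text{and}\quad|u_x|<4\quad\text{on }A,\qquad q\le u(x_0)<3 .
\]

Cut $A$ into consecutive intervals of length $1/20$, with possibly one shorter final interval. Let $I$ be one of them, and let $x_I$ be a minimum point of $u$ on $\bar I$. We claim that
\begin{equation}\label{parab}
u(x)\ge\tfrac18\bigl(q+(x-x_I)^2\bigr)\qquad\text{on }I .
\end{equation}
This is clear if $u(x_I)\ge1/2$. Otherwise $u<7/10$ on $I$, so $u_{xx}=P-u^3/3>1/3$ there. Taylor's formula then gives $u\ge q/4+(x-x_I)^2/6$, which proves the claim.

By (\ref{parab}), each interval of full length carries mass at least $c$. So there are at most $C(1+M)$ intervals, and $x_1<\infty$. Put
\[
\nu=\frac{2n+17}{6}=\gamma+\frac12 .
\]
Then $\nu>5/2$, and $\nu\ge n$ because $n\le17/4$. Since $u<3$ on $A$, (\ref{parab}) gives
\[
\int_Au^{2-n}\le C\int_Au^{2-\nu}\le C(1+M)\int_\R(q+y^2)^{2-\nu}\,dy\le C(1+M)\,q^{5/2-\nu}.
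\]

We have $u(x_1)\ge q/4>0$. By maximality of $A$, either $|Q(x_1)-q|\ge q/2$ or $|P(x_1)-1|\ge1/2$. Since $Q_x=uP_x$ and $u>q/4$ on $A$, both cases give $\int_Au|P_x|\ge q/8$. Hence
\[
q^2/64\le\D\int_Au^{2-n}\le C(1+M)\,\D\,q^{5/2-\nu},
\]
which is (\ref{alt1}).
\end{proof}

We next turn this pointwise bound into a bound for the energy. To do so, we compare each monotone piece of $u$ with half of a steady droplet.

\begin{lemma}\label{L:int}
Let $p=3$ and $\Lambda\ge0$. Suppose that $Q^3\le\Lambda^9P$ at every point where $u>0$ and $Q>0$. Then $-\E\le C\Lambda^3M$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
It suffices to treat $\Lambda>0$, and by scaling we take $\Lambda=1$. For every $\ell>0$,
\begin{equation}\label{lin}
(u-\ell)P-e\le\ell^{-1/2}\qquad\text{on }\{u\ge\ell\}.
\end{equation}
Indeed, where $Q>0$ the left side is $Q-\ell P\le Q-\ell Q^3\le\ell^{-1/2}$. Where $Q\le0$ it equals $(1-\ell/u)Q-\ell e/u\le0$.

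We must bound $-3\E=\int(\frac14u^4-\frac32u_x^2)\,dx$. The integrand is nonpositive on $\{u=0\}$. Almost everywhere on $\{u>0,\ u_x=0\}$ we have $u_{xx}=0$. There $Q=u^4/4$ and $P=u^3/3$, so the hypothesis gives $u<2$. This set therefore contributes at most $2M$.

It remains to show that on each component $I$ of the open set $\{u>0,\ u_x\ne0\}$,
\begin{equation}\label{piece}
W_I:=\int_I\bigl(\tfrac14u^4-\tfrac32u_x^2\bigr)dx\le CM_I,\qquad\text{where }M_I=\int_Iu\,dx .
\end{equation}
Let $H=\sup_Iu$. If $H\le4$, then $W_I\le16M_I$. So assume $H>4$.

\textbf{Step 1: a lower bound for the slope.} The function $u$ is strictly monotone on $I$, and on the line it tends to zero at infinity. So the value $H$ is attained at an endpoint of $I$, and $u_x=0$ there. Regard $e$ as a function of $z=u\in u(I)$. Then $de/dz=P$, and $e\to F(H)$ as $z\uparrow H$.

Take $\ell=H^{-2}$. By (\ref{lin}), the quotient $(e+H)/(z-\ell)$ is nonincreasing for $z>\ell$. Hence
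\[
e\ge\frac{z-\ell}{H-\ell}\bigl(F(H)+H\bigr)-H\ge\frac zHF(H)-2(H-z).
\]
For the last inequality, note that the middle expression is affine in $z$. It equals $F(H)$ at $z=H$, and it equals $-H-\frac{F(H)+H}{H^3-1}\ge-2H$ at $z=0$.

Put $s=24H^{-2}$, so that $\ell<s<3/2$. Since $H^3-z^3\ge H^2(H-z)$, we obtain
\begin{equation}\label{slope}
u_x^2\ge\tfrac16(u-s)(H^3-u^3)\qquad\text{on }I\cap\{u>s\}.
\end{equation}
In particular, $u_x$ cannot vanish at an endpoint of $I$ where $s<u<H$. Thus $u(I)\supset(s,H)$.

\textbf{Step 2: comparison with the droplet.} For $0\le\rho\le3/8$ put
\[
\sigma_\rho(y)=\sqrt{\tfrac16(y-\rho)(1-y^3)},\qquad\Psi(\rho)=\int_\rho^1\Bigl(\frac{y^4}{4\sigma_\rho(y)}-\frac32\sigma_\rho(y)\Bigr)dy .
\]
The substitution $y=\rho+(1-\rho)v$ turns $\sigma_\rho$ into $(1-\rho)\sqrt{v(1-v)(1+y+y^2)/6}$. This shows that $\Psi\in C^1[0,3/8]$. For $\rho=0$ the integrand equals $-(y\sigma_0)'$, so $\Psi(0)=0$. Hence $\Psi(\rho)\le C\rho$.

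The part of $I$ where $u\le s$ contributes at most $M_I$ to $W_I$. On the rest, change variables to $z=u$. The resulting integrand is decreasing in $|u_x|$. So (\ref{slope}) gives, with $\rho=s/H=24H^{-3}<3/8$,
\begin{equation}\label{WI}
W_I\le M_I+\int_s^H\Bigl(\frac{z^4}{4|u_x|}-\frac32|u_x|\Bigr)dz\le M_I+H^3\Psi(\rho)\le M_I+C .
\end{equation}

\textbf{Step 3: a lower bound for the mass.} We may assume $W_I>0$. Then $\int_Iu_x^2\le H^3M_I/6$, and so
\[
\tfrac23H^{3/2}(1-\rho^{3/2})\le\int_Iu^{1/2}|u_x|\,dx\le H^{3/2}M_I/\sqrt6 .
\]
Hence $M_I\ge1$, and (\ref{WI}) implies (\ref{piece}).
\end{proof}

Combining the two lemmas, for $p=3$ and $0<n\le17/4$ we have the following alternative. Either (\ref{alt2}) holds on a whole circle for some $q,H>0$, or
\begin{equation}\label{crit}
-\E\le CM\bigl((1+M)\D\bigr)^{1/\gamma}.
\end{equation}

\subsection{The energy--dissipation inequalities}

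\begin{proposition}\label{P:line}
Assume \eqref{H} and $\Omega=\R$. If $u\in\X$ and $\E(u)<0$, then
\[
\D(u)\ge\frac{c(n,m)}{M}\Bigl(\frac{|\E(u)|}{M}\Bigr)^\gamma .
\]
\end{proposition}

\begin{proof}
If $p>3$, then $K\ge(p-3)N$ and $N\ge|\E|$, so Lemma \ref{L:cap} applies. If $p=3$, then (\ref{sup}) gives $\frac12\|u_x\|_2^2<N\le8M^2\|u_x\|_2^2$. Thus $M>1/4$, and the claim follows from (\ref{crit}).
\end{proof}

\begin{proposition}\label{P:per}
Assume \eqref{H} and $\Omega=\T_L$. Fix $M>0$, let $\bar h=M/L$, and consider $u\in\X$ of mass $M$.
\begin{enumerate}
\item If $\E(u)\le\E(\bar h)$ and $\D(u)=0$, then $u\equiv\bar h$.
\item For each $\E_1<\E(\bar h)$ there is $c_1>0$ such that $\E(u)\le\E_1$ implies $\D(u)\ge c_1|\E(u)|^\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here constants may also depend on $L$ and $M$. Note that $\E(\bar h)=-LF(\bar h)<0$. We first show that $\E(u)\le\E(\bar h)$ implies
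\begin{equation}\label{dich}
\D\ge c|\E|^\gamma,\qquad\text{or else}\qquad\min u\ge c\ \text{ and }\ N\le C .
\end{equation}
For $p>3$ this follows from Lemma \ref{L:cap}, because $N\ge|\E|\ge|\E(\bar h)|$ and $\min u\le\bar h$.

For $p=3$, either (\ref{crit}) holds, or (\ref{alt2}) holds everywhere. In the latter case (\ref{uP}) gives $q/(4H^3)\le u\le3H$. Integrating $P$ and $Q$ over the circle gives
\[
\tfrac12LH^3\le\tfrac13\int u^3\le3H^2M,\qquad 2qL\ge\int Q=-3\E\ge\tfrac14L\bar h^4 .
\]
Thus $H\le6\bar h$ and $q\ge\bar h^4/8$. Hence $c\le u\le C$, and (\ref{dich}) is proved.

In part 1, (\ref{dich}) shows that $u$ is positive. So $P$ is constant, and Lemma \ref{L:LP} shows that $u$ is constant.

Suppose part 2 fails, so that $\E(u_j)\le\E_1$ and $\D(u_j)/|\E(u_j)|^\gamma\to0$ for some sequence $u_j$. For large $j$ the second case of (\ref{dich}) holds. Then $|\E(u_j)|\le C$, $\|u_{j,x}\|_2^2\le2N(u_j)\le C$, and $\D(u_j)\to0$. Since $u_j\ge c$,
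\[
u_{j,xxx}+u_j^{p-1}u_{j,x}\to0\qquad\text{in }L^2(\T_L).
\]
So $u_j$ is bounded in $H^3$, and a subsequence converges in $C^2$. The limit has mass $M$, zero dissipation, and energy at most $\E_1$. This contradicts part 1.
\end{proof}

\section{Finite time blow up}

\subsection{Proofs of the blow--up theorems}

Let $h$ be a maximal solution, and put
\[
Y(t)=-\E(h_0)+\int_0^t\D(h(s))\,ds .
\]
This function is finite, nondecreasing and locally absolutely continuous on $[0,T^*)$. By (\ref{EI}),
\begin{equation}\label{Y}
Y(t)\le-\E(h(t))\le N(h(t)).
\end{equation}
By Theorem \ref{T:ex}, blow--up in the sense of (\ref{BU}) follows once $T^*$ is shown to be finite.

\begin{proof}[Proof of Theorem \ref{T:line}]
We have $Y\ge|\E(h_0)|>0$. Proposition \ref{P:line} and (\ref{Y}) give $Y'\ge cM^{-1-\gamma}Y^\gamma$ almost everywhere. Hence
\[
0<Y(t)^{1-\gamma}\le|\E(h_0)|^{1-\gamma}-c(\gamma-1)M^{-1-\gamma}\,t\qquad\text{for all }t<T^* .
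\]
Since $\gamma-1=(m+2)/p$, this gives the stated bound on $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:well}]
The first step is the potential well argument of \cite{PS}, used for $n=1$ in \cite{Bian1}. The function $N(h(t))$ is continuous, and
\[
\varphi(N(h(t)))\le\E(h(t))\le\E(h_0)<\varphi(N_*).
\]
So $N(h(t))-N_*$ never vanishes and keeps its initial sign.

If the sign is negative, then $\|h_x\|_2^2\le2(\E_*+N_*)$, and $T^*=\infty$ by Theorem \ref{T:ex}.

If the sign is positive, put $\delta=(p-3)\bigl(1-\max\{\E(h_0),0\}/\E_*\bigr)>0$. Since $3\E_*=(p-3)N_*$,
\[
K(h(t))\ge(p-3)N(h(t))-3\E(h_0)\ge\delta N(h(t)).
\]
Lemma \ref{L:cap} and (\ref{Y}) give $Y'\ge c\max\{N_*,Y\}^\gamma$ almost everywhere, with $c>0$ independent of time. Since $\gamma>1$, this forces $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:per}]
Suppose first that $Y$ is constant. Then $J=0$, so $h(t)\equiv h_0$ and $\D(h_0)=0$. This contradicts part 1 of Proposition \ref{P:per}.

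So there is $t_1<T^*$ with $\E_1:=-Y(t_1)<\E(h_0)\le\E(\bar h)$. By (\ref{Y}), $\E(h(t))\le\E_1$ for $t\ge t_1$. Part 2 of Proposition \ref{P:per} gives $Y'\ge c_1Y^\gamma$ almost everywhere on $(t_1,T^*)$. Since $Y(t_1)>0$, it follows that $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For small $a\ne0$,
\[
\E(h_0)-\E(\bar h)=\tfrac14La^2\bigl((2\pi/L)^2-\bar h^{m-n}\bigr)+o(a^2)<0 ,
\]
so Theorem \ref{T:per} applies. For $n\ge4$, the classical solution stays positive and continues as long as $\|h_x\|_2$ is bounded; see the end of the proof of Lemma \ref{L:ap}. It is therefore a maximal solution.
\end{proof}

\subsection{The critical regime with $n>17/4$}\label{S:limit}

Let $p=3$ and $\Omega=\R$. We first show that the restriction $n\le17/4$ in Proposition \ref{P:line} is sharp.

For small $s>0$, let $v$ solve $v''+v^3/3=1$ with $v(0)=s$ and $v'(0)=0$. It is periodic with minimum $s$, and $Q\equiv s-s^4/12$. Its period $L_s$ and its mass per period have finite positive limits as $s\to0$.

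Let $u_s=v$ on $[0,L_s]$. At distance $d$ from this interval, let
\[
u_s=\bigl(s+\tfrac12v''(0)d^2\bigr)\,\psi(d/\sqrt s),
\]
where $\psi\ge0$ is a fixed smooth, compactly supported function equal to $1$ near $0$. Then $u_s\in H^3(\R)$, and only the two tails dissipate. Therefore
\[
3\E(u_s)=-sL_s+O(s^{3/2}),\qquad\D(u_s)=O(s^{n-1/2}).
\]
After rescaling to $\E=-1$, the mass stays bounded and $\D=O(s^{(4n-17)/6})$. This tends to zero if $n>17/4$.

For these $n$, a maximal solution with $\E(h_0)<0$ is still unbounded. Otherwise $T^*=\infty$ and $N(h(t))$ is bounded, so $K=-3\E\ge\delta N$ for a fixed $\delta>0$. Since $N\ge|\E(h_0)|$, Lemma \ref{L:cap} gives $Y'\ge c>0$, which contradicts (\ref{Y}). We do not know whether $T^*$ is finite in this case.

\appendix

\section{Proofs of a priori estimates}\label{App}

In this appendix we write $h$, $P$, $f$ for $h_k$, $P_k$, $f_k(h_k)$.

\begin{proof}[Proof of Lemma \ref{L:ap}]
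Mass conservation and (\ref{ap2}) follow by testing (\ref{reg}) with $1$ and with $-P$. Since $h_{xxx}=P_x-h^{p-1}h_x$, testing with $-2h_{xx}$ gives
\[
\frac{d}{dt}\int h_x^2=-2\int fP_x^2+2\int fP_xh^{p-1}h_x\le-\int fP_x^2+\|h\|_\infty^{2m-n}\int h_x^2 .
\]
By (\ref{sup}) and comparison with an ordinary differential equation, (\ref{ap1}) holds up to a time $T_{loc}$ of the stated kind, as long as $h$ exists.

The bound on $\|h_x\|_2$ gives the spatial part of (\ref{ap3}). The flux $fP_x$ is bounded in $L^2$ of space--time, so testing with a mollifier of small width $r$ gives
\[
|h(x,t)-h(x,s)|\le Cr^{1/2}+Cr^{-3/2}|t-s|^{1/2}.
\]
Taking $r=|t-s|^{1/4}$ proves (\ref{ap3}) for small $|t-s|$, which suffices.

For positivity, let $G''=1/f_k$ with $G(1)=G'(1)=0$. Then $G(z)\ge c_kz^{-2}-C_k$, and
\[
\frac{d}{dt}\int G(h)=-\int h_{xx}^2+\int h^{p-1}h_x^2\le C .
\]
So $\int h^{-2}$ is bounded for fixed $k$. If $x_0$ is a minimum point of $h(t)$, then $h\le\min h+C|x-x_0|^{1/2}$. Since $|x-x_0|^{-1}$ is not integrable, $\min h$ is bounded below by a positive constant depending on $k$. By Lemma \ref{L:par}, $h$ exists on all of $[0,T_{loc}]$.

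If $n\ge4$, the bound $G(z)\ge cz^{-2}-C$ holds already for the mobility $z^n$. So for smooth positive periodic data the argument needs no regularization, and it applies on every finite interval on which $\|h_x\|_2$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:ent}]
We use the entropies of \cite{BBD,BP0}. Let
\[
G(z)=\frac{z^\beta}{\beta(\beta-1)}+\frac{\eps_kz^{\alpha-2}}{(2-\alpha)(3-\alpha)},\qquad g=f_kG' .
\]
Then $f_kG''=z^\alpha$. Also $|g|\le Cz^{\alpha+1}$ and $|g'|\le Cz^\alpha$, uniformly in $k$. With $\phi=\zeta^4$, integration by parts gives
\begin{align*}
\frac{d}{dt}\int\phi\,G(h)&+\int\phi h^\alpha h_{xx}^2+\frac{\alpha(1-\alpha)}{3}\int\phi h^{\alpha-2}h_x^4\\
&=\frac\alpha3\int\phi_xh^{\alpha-1}h_x^3-\int\bigl(\phi_x(h^\alpha+g'(h))h_x+\phi_{xx}g(h)\bigr)h_{xx}\\
&\qquad+\int\bigl(\phi h^\alpha h_x+\phi_xg(h)\bigr)h^{p-1}h_x .
\end{align*}
Put
\[
X_1=\zeta^2h^{\frac\alpha2}|h_{xx}|,\qquad X_2=\zeta h^{\frac{\alpha-2}{4}}|h_x|,\qquad R=\bigl(\zeta+|\zeta_x|+|\zeta\zeta_{xx}|^{1/2}\bigr)h^{\frac{\alpha+2}{4}} .
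\]
Since $h^{p-1}\le C$, the right side is at most
\[
C\int\bigl(X_2^3R+X_1X_2R+X_1R^2+X_2^2R^2+X_2R^3\bigr).
\]
By Young's inequality this is at most $\eta\int(X_1^2+X_2^4)+C_\eta\int R^4$ for every $\eta>0$. For small $\eta$ we obtain
\[
\frac{d}{dt}\int\zeta^4G(h)+c\int\zeta^4\omega_k\le C\int R^4 .
\]
Integrate in time and let $k\to\infty$. The $\eps_k$ term of $G$ is nonnegative at time $t$, and at time $0$ its integral tends to zero by (\ref{epsk}).
\end{proof}

\section{Quoted results}

The first lemma is the classical consequence of parabolic Schauder theory \cite{Ed} that is used in \cite{BF} and in \cite[Section 4]{CPT}.

\begin{lemma}\label{L:par}
Let $f>0$ and $g$ be smooth on $(0,\infty)$. For smooth positive data on a circle, the equation $h_t+(f(h)h_{xxx}+g(h)h_x)_x=0$ has a unique smooth positive solution for a short time. It continues past a finite time $\tau$ if, on $[0,\tau)$, it is bounded away from zero and bounded in $C^{1/2,1/8}_{x,t}$.
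\end{lemma}

\begin{lemma}[{\cite[Theorem 6]{LP1}}]\label{L:LP}
Let $p\ge2$, and let $u$ be a nonconstant positive solution of $u_{xx}+u^p/p=\mathrm{const}$ on $\T_L$, with mean value $\bar u$. Then $\E(u)>\E(\bar u)$.
\end{lemma}

In \cite{LP1} this is stated on a least period. The version above follows by summing over periods.

\end{document}
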